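\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\height}{ht}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\EBas}{\widehat{\Pi}}

\begin{document}

\title[Graded multiplicities: a short proof]
{A short proof of the graded multiplicity formulae in the exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Bazlov's formulae for the graded
multiplicities of the adjoint and the little adjoint representation of a
simple Lie algebra in its exterior algebra. Both are read off from the
coefficients of one finite product. These coefficients are determined by
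an antisymmetry visible in the factors, for all roots and all root systems
at once.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{}

Fix a simple Lie algebra $\g$ over $\C$, of rank $r$ and with exponents
$d_1\le\dots\le d_r$. The occurrences of the simple module $V(\lambda)$ in
the exterior powers of $\g$ are recorded by
\begin{equation*}
  \GM_\lambda(q)=\sum_{n\ge0}[\Lambda^n\g:V(\lambda)]\,q^n .
\end{equation*}
For the trivial module the answer is classical \cite{Ch,R}:
\begin{equation}\label{eq:trivial}
  \GM_0(q)=\prod_{i=1}^r(1+q^{2d_i+1}).
\end{equation}

Let $\theta$ be the highest root, so that $V(\theta)=\g$. Bazlov \cite{Ba}
confirmed a conjecture of Joseph \cite[8.8]{J} by showing that
\begin{equation}\label{eq:adjoint}
  \GM_\theta(q)=(1+q^{-1})\Bigl(\prod_{i=1}^{r-1}(1+q^{2d_i+1})\Bigr)
  \sum_{i=1}^r q^{2d_i}.
\tag{$*$}
\end{equation}
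When there are two root lengths, let $\theta_s$ be the highest short root,
and let $r_s$ and $r_l$ count the short and the long simple roots. For this
case he also showed that
\begin{equation}\label{eq:little}
  \GM_{\theta_s}(q)=(1+q^{-1})\Bigl(\prod_{i=1}^{r-1}(1+q^{2d_i+1})\Bigr)
  q^{d_r+1-2(r_s-1)r_l}\,\frac{1-q^{4r_lr_s}}{1-q^{4r_l}}.
\tag{$**$}
\end{equation}
The purpose of this note is to give a short proof of \eqref{eq:adjoint} and
\eqref{eq:little} for every $\g$. We use Weyl's character formula and
standard facts on roots, weights and exponents. Formula \eqref{eq:trivial}
enters only at the end, to pass from $\GM_\lambda/\GM_0$ to $\GM_\lambda$.

\subsection{}

Following Joseph's suggestion, as Bazlov does, we express
$\GM_\lambda/\GM_0$ through the coefficients of a Laurent polynomial $C$.
We write $C$ in variables in which $-\theta$ behaves exactly like a simple
root. For each node of the extended Dynkin diagram, one extra linear factor
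then makes $C$ antisymmetric, and this gives linear equations for the
coefficients. A geometric progression solves the equations, and setting
$q=0$ shows that nothing else does.

\begin{remark}
The coefficients in question were first computed in \cite{Ba}, by following
a Cherednik operator through a reduced decomposition of $s_\theta$, with a
separate calculation for $G_2$. Stembridge \cite{S} approaches the
multiplicities through recurrences for the character expansion of
Macdonald's kernel. These are sums over Weyl group orbits whose terms must be
brought back to the dominant chamber; see the account in \cite[\S2]{DT}.
The proofs in \cite{DPP} and \cite{DMPP} give more, namely the module
structure of the covariants. They rest on the transgression theorem and,
for $\theta_s$, on Broer's restriction theorem.

The work closest to ours is Ion's \cite{I1}. He obtains a linear system for
all coefficients of Cherednik's kernel from the unitarity of the
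Demazure--Lusztig operators \cite{C}. To solve it he uses minimal coset
representatives, the Bruhat order, and a statistic on Weyl group orbits which
is evaluated separately for short and for long roots. The equations of our
lemma \ref{l:relations} are a part of his system, rewritten. Their four-term
form, and the strategy of checking a candidate solution, appear for $q=0$ in
\cite[\S1]{I2}. The use of antisymmetry to relate coefficients of such
products is older: see \cite{Ka}, and \cite{Z}, where it is credited to
Stembridge and Stanton.

Our contribution is to normalize the equations so that they follow from a
one-line factorization, their solution is evident, and its uniqueness can be
seen at $q=0$. As a result the proof needs no Hecke operators, no unitarity
theorem, no infinite products and no combinatorics of reduced words. Positive
and negative, long and short roots are treated together, including those of
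$G_2$.
\end{remark}

\subsection{}

Section \ref{sect:roots} sets up the notation and defines $C$. Its
coefficients are found in section \ref{sect:coeff}, and in section
\ref{sect:proof} we add them up to obtain \eqref{eq:adjoint} and
\eqref{eq:little}. The classification of root systems is used only in
\ref{subsect:little}, to write the second answer in terms of $r_s$ and $r_l$.

\section{Root system and Macdonald's product}\label{sect:roots}

\subsection{Notation}

Let $R\supset R^+\supset\Pi$ be the sets of roots, positive roots and simple
roots of $\g$. We write $W$ for the Weyl group, $(\cdot\,,\cdot)$ for an
invariant inner product, $s_\alpha\mu=\mu-(\mu,\alpha^\vee)\alpha$ for the
reflections, $\rho$ for half the sum of $R^+$, and $\height$ for the height.
Recall from \cite[VI, \S1, 3]{Bo} that the $\alpha$-string through a root
$\beta\ne\pm\alpha$ has no gaps, and that $\beta-\alpha$ is a root whenever
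$\alpha\ne\beta$ are roots with $(\beta,\alpha)>0$.

We work in the group algebra of the weight lattice over $\Q(q)$, with basis
$\{e^\mu\}$. The coefficient of $e^\mu$ in $f$ is denoted by $[f]_\mu$.
Throughout,
\begin{equation*}
  t=q^2,\qquad h=\height\theta+1 .
\end{equation*}

\subsection{Exponents}\label{subsect:exponents}

The heights of the positive roots, listed with repetitions, make up the $r$
intervals $\{1,\dots,d_i\}$; see \cite{Ko}. (In \cite{Ba} this is the
definition of the $d_i$.) In particular $d_r=h-1$. Moreover
$d_i+d_{r+1-i}=h$, by \cite[V, \S6, 2]{Bo}.

\subsection{Heights modulo $h$}

To a root $\beta$ we attach a monomial $x_\beta$ and an integer $n(\beta)$:
\begin{alignat*}{3}
  x_\beta&=e^\beta,  &\qquad n(\beta)&=\height\beta
     &\qquad&\text{if }\beta>0,\\
  x_\beta&=qe^\beta, &\qquad n(\beta)&=\height\beta+h
     &\qquad&\text{if }\beta<0.
\end{alignat*}
Thus $x_\beta x_{-\beta}=q$. Put $\EBas=\Pi\cup\{-\theta\}$. Every
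$\alpha\in\EBas$ satisfies $n(\alpha)=1$, $n(-\alpha)=h-1$, and
\begin{equation}\label{eq:step}
  x_\beta=x_\alpha x_{\beta-\alpha},\quad n(\beta)=n(\beta-\alpha)+1
  \qquad\text{if }\beta,\ \beta-\alpha\in R.
\end{equation}
Indeed, if $\alpha$ is simple, then $\beta$ and $\beta-\alpha$ have the same
sign, because no root has height $0$. If $\alpha=-\theta$, then $\beta$ is
negative and $\beta+\theta$ is positive, because all heights lie between
$-\height\theta$ and $\height\theta$.

\subsection{Macdonald's product}

Define
\begin{equation*}
  C=\prod_{\beta\in R}(1-x_\beta)(1-qx_\beta).
\end{equation*}
This is the case $k=2$ of the product in Macdonald's constant term conjecture
\cite{M1}; we shall not need the value of its constant term. Put $c_0=[C]_0$.
For $\beta\in R$, let $c_\beta$ be the coefficient of $x_\beta$ in $C$, so that
\begin{equation}\label{eq:normalization}
  [C]_\beta=c_\beta,\qquad [C]_{-\beta}=q\,c_{-\beta}
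  \qquad\text{for }\beta\in R^+ .
\end{equation}

\section{Coefficient formula}\label{sect:coeff}

\subsection{Coefficients of the roots}

The multiplicity formulae will follow from the next statement.

\begin{proposition}
For every $\beta\in R$,
\begin{equation}\label{eq:coeff}
  c_\beta=\frac{(t-1)\,c_0}{1-qt^{h-1}}\;t^{\,n(\beta)-1}.
\end{equation}
\end{proposition}

We first derive linear equations for the $c_\beta$.

\subsection{Antisymmetry}

\begin{lemma}\label{l:relations}
Let $\alpha\in\EBas$. Then
\begin{equation}\label{eq:A}
  c_\alpha-qt\,c_{-\alpha}=(t-1)\,c_0 .
\end{equation}
If $\beta$ and $\beta-\alpha$ are roots, then so are
$\beta'=s_\alpha(\beta-\alpha)$ and $\beta'-\alpha=s_\alpha\beta$, and
\begin{equation}\label{eq:B}
  (c_\beta-t\,c_{\beta-\alpha})+(c_{\beta'}-t\,c_{\beta'-\alpha})=0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $x=x_\alpha$, and let $\sigma$ be the $\Q(q)$-algebra automorphism
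$e^\mu\mapsto e^\mu x^{-(\mu,\alpha^\vee)}$. Then $\sigma(x)=x^{-1}$. For a root
$\gamma\ne\pm\alpha$, applying \eqref{eq:step} along the $\alpha$-string
through $\gamma$ gives $\sigma(x_\gamma)=x_{s_\alpha\gamma}$.
Put $D=(1-tx)\,C$. Since $x_{-\alpha}=qx^{-1}$,
\begin{equation}\label{eq:factor}
  D=(1-x)\prod_{i=1}^{2}(1-q^ix)(1-q^ix^{-1})
    \prod_{\gamma\ne\pm\alpha}(1-x_\gamma)(1-qx_\gamma).
\end{equation}
Both products are fixed by $\sigma$, and therefore $x\,\sigma(D)=-D$.

The map $f\mapsto x\,\sigma(f)$ permutes the lines $\Q(q)e^\mu$. It sends $1$
to $x$, so these two monomials have opposite coefficients in $D$. The
coefficients are $c_0-qt\,c_{-\alpha}$ and $c_\alpha-tc_0$, which gives
\eqref{eq:A}. The same map sends $x_\beta=x\,x_{\beta-\alpha}$ to
$\sigma(x_{\beta-\alpha})=x_{\beta'}$; here $\beta-\alpha\ne\pm\alpha$, since
$0$ and $2\alpha$ are not roots. By \eqref{eq:step}, the coefficients of
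$x_\beta$ and $x_{\beta'}$ in $D$ are the two brackets in \eqref{eq:B}.
\end{proof}

\subsection{Proof of the Proposition}

Regard \eqref{eq:A} and \eqref{eq:B} as a linear system in the unknowns
$c_\beta$, $\beta\in R$, with $c_0$ given. The right-hand side of
\eqref{eq:coeff} is a solution. It satisfies \eqref{eq:A} because
$n(\alpha)=1$ and $n(-\alpha)=h-1$, and it makes each bracket in \eqref{eq:B}
vanish by \eqref{eq:step}.

It remains to show that the homogeneous system has no nonzero solution over
$\Q(q)$. If it has one, scale it so that its entries are polynomials not all
divisible by $q$, and set $q=0$. We obtain numbers $v_\beta$, not all zero, with
\begin{equation*}
  v_\alpha=0,\qquad v_\beta+v_{\beta'}=0
\end{equation*}
for all $\alpha,\beta,\beta'$ as in lemma \ref{l:relations}.

Let $\beta$ be a root of least length with $v_\beta\ne0$. Some
$\alpha\in\EBas$ has $p=(\beta,\alpha^\vee)\ge1$, because $\Pi$ is a basis in
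which all coordinates of $\theta$ are positive. As $v_\alpha=0$, we have
$\beta\ne\alpha$, so $\beta-\alpha$ is a root. Now
\begin{equation*}
  \beta'=\beta-(p-1)\alpha,\qquad
  (\beta',\beta')=(\beta,\beta)-(p-1)(\alpha,\alpha).
\end{equation*}
So either $\beta'=\beta$, or $\beta'$ is shorter than $\beta$ and
$v_{\beta'}=0$. In both cases $v_\beta+v_{\beta'}=0$ forces $v_\beta=0$,
a contradiction.
\qed

\begin{remark}
The same proof gives \eqref{eq:coeff} for
$\prod_{\beta\in R}\prod_{i=0}^{k-1}(1-q^ix_\beta)$ and $t=q^k$, for any
$k\ge1$; in \eqref{eq:factor} the index $i$ then runs up to $k$. An element of
$\Z[[q,t]]$ which vanishes at $t=q^k$ for all $k\ge1$ is zero. Hence
\eqref{eq:coeff} also holds for Cherednik's kernel
$\prod_{\beta\in R}\prod_{i\ge0}(1-q^ix_\beta)/(1-tq^ix_\beta)$ with $q$ and $t$
independent. This recovers Theorem~3 of \cite{Ba} and its Corollary, where our
$t$ is written $t^{-2}$. We do not use it below.
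\end{remark}

\section{Proof of the graded multiplicity formulae}\label{sect:proof}

\subsection{Reduction to the coefficients of $C$}

The next lemma combines Joseph's reduction with the standard comparison of the
symmetric and the non-symmetric kernel, cf.\ \cite[(5.1.35)]{M2}. We prove it
directly.

\begin{lemma}\label{l:reduction}
We have $c_0\ne0$, and for every dominant weight $\lambda$
\begin{equation*}
  \frac{\GM_\lambda(-q)}{\GM_0(-q)}
  =\frac1{c_0}\sum_\mu \dim V(\lambda)_\mu\,[C]_\mu .
\end{equation*}
\end{lemma}

\begin{proof}
Put $K=\prod_{\beta>0}(1-e^\beta)(1-te^{-\beta})$. Then
$C=K\prod_{\beta\in R}(1-qe^\beta)$, that is,
\begin{equation*}
  (1-q)^r\,C=K\sum_{n\ge0}(-q)^n\ch\Lambda^n\g .
\end{equation*}
For a dominant weight $\nu\ne0$, Weyl's character formula gives
\begin{equation*}
  K\ch V(\nu)=\pm\Bigl(\sum_{w\in W}\det(w)\,e^{w(\nu+\rho)}\Bigr)
  \prod_{\beta>0}(e^{\beta/2}-te^{-\beta/2}).
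\end{equation*}
The weights occurring in the last product have the form
$\mu=\frac12\sum_{\beta>0}\pm\beta$. The set of all such $\mu$ is stable under
$W$ and under $-1$. It does not contain $\nu+\rho$, since
$(\mu,\nu)\le(\rho,\nu)<(\nu+\rho,\nu)$. Hence $[K\ch V(\nu)]_0=0$.

It follows that $[K\ch M]_0=[K]_0\dim M^{\g}$ for every finite-dimensional
module $M$. Taking $M=V(\lambda)^*\otimes\Lambda^n\g$ and summing over $n$,
we get
\begin{equation*}
  (1-q)^r\,[\,C\ch V(\lambda)^*\,]_0=[K]_0\,\GM_\lambda(-q).
\end{equation*}
For $\lambda=0$ the right-hand side is nonzero, as it equals $1$ at $q=0$.
Dividing by that case gives the lemma.
\end{proof}

\subsection{Calculation}\label{subsect:calculation}

Let $\lambda$ be $\theta$ or $\theta_s$. Let $S$ be $R^+$ in the first case, and
the set of short positive roots in the second. The nonzero weights of
$V(\lambda)$ are the $\pm\beta$ with $\beta\in S$, each of multiplicity one
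(for $\theta_s$ see, e.g., \cite[2.8]{P}). Put $m=\dim V(\lambda)_0$.
By lemma \ref{l:reduction}, \eqref{eq:normalization} and the Proposition,
\begin{equation}\label{eq:sum}
  \frac{\GM_\lambda(-q)}{\GM_0(-q)}
  =m+\frac{t-1}{1-qt^{h-1}}\sum_{\beta\in S}
   \bigl(t^{\height\beta-1}+qt^{h-1-\height\beta}\bigr).
\end{equation}
The left-hand side vanishes at $q=0$, so $m$ is the number of roots of height
$1$ in $S$.

Suppose that the heights of the roots in $S$ make up the intervals
$\{1,\dots,a_j\}$, necessarily $m$ in number, and that $a\mapsto h-a$ permutes
the list $a_1,\dots,a_m$. One interval $\{1,\dots,a\}$, together with one unit
from the term $m$, contributes to \eqref{eq:sum}
\begin{equation*}
  1+\frac{(t^a-1)+q(t^{h-1}-t^{h-1-a})}{1-qt^{h-1}}
  =\frac{q^{2a}-q^{2(h-a)-1}}{1-q^{2h-1}} .
\end{equation*}
Summing over the intervals and replacing $q$ by $-q$, we find
\begin{equation}\label{eq:ratio}
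  \GM_\lambda(q)=(1+q^{-1})\,\frac{\GM_0(q)}{1+q^{2d_r+1}}\,
  \sum_{j=1}^m q^{2a_j}.
\end{equation}
For $\lambda=\theta$ the supposition holds with $a_j=d_j$, by
\ref{subsect:exponents}. So \eqref{eq:ratio} and \eqref{eq:trivial} give
\eqref{eq:adjoint}.

\subsection{The module $V(\theta_s)$}\label{subsect:little}

It remains to list the heights of the short positive roots; see the plates in
\cite{Bo}. In $B_r$ they are $1,\dots,r$, in $G_2$ they are $1,2,3$, and in $F_4$
they are $1,1,2,2,3,3,4,4,5,6,7,8$. In $C_r$ the long positive roots have heights
$1,3,\dots,2r-1$. These are the exponents, so deleting the long roots removes
the top of each interval in \ref{subsect:exponents}. Thus the heights make up
intervals $\{1,\dots,a_j\}$ as follows:
\begin{equation*}
\begin{array}{c|cccc}
       & B_r & C_r & F_4 & G_2\\ \hline
  h    & 2r  & 2r  & 12  & 6\\
  (r_s,r_l) & (1,r-1) & (r-1,1) & (2,2) & (1,1)\\
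  a_j  & r   & 2,4,\dots,2r-2 & 4,8 & 3
\end{array}
\end{equation*}
In each column $a_j=h/2+(2j-1-r_s)r_l$ for $j=1,\dots,r_s$, as was noted in
\cite{Ba}. This list is permuted by $a\mapsto h-a$, so \eqref{eq:ratio} applies,
with
\begin{equation*}
  \sum_{j=1}^{r_s}q^{2a_j}
  =q^{h-2(r_s-1)r_l}\,\frac{1-q^{4r_lr_s}}{1-q^{4r_l}} .
\end{equation*}
Together with \eqref{eq:trivial} and $h=d_r+1$, this gives \eqref{eq:little}.
\qed

\begin{thebibliography}{DMPP}

\bibitem[Ba]{Ba} Yu.~Bazlov,
\emph{Graded multiplicities in the exterior algebra},
Adv. Math. \textbf{158} (2001), 129--153; arXiv:math/0012244.

\bibitem[Bo]{Bo} N.~Bourbaki,
\emph{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI},
Hermann, Paris, 1968.

\bibitem[C]{C} I.~Cherednik,
\emph{Double affine Hecke algebras and Macdonald's conjectures},
Ann. of Math. \textbf{141} (1995), 191--216.

\bibitem[Ch]{Ch} C.~Chevalley,
\emph{The Betti numbers of the exceptional simple Lie groups},
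Proc. Internat. Congress Math. (Cambridge, Mass., 1950), vol.~2, 21--24.

\bibitem[DMPP]{DMPP} C.~De~Concini, P.~M\"oseneder~Frajria, P.~Papi, C.~Procesi,
\emph{On special covariants in the exterior algebra of a simple Lie algebra},
arXiv:1404.4222.

\bibitem[DPP]{DPP} C.~De~Concini, P.~Papi, C.~Procesi,
\emph{The adjoint representation inside the exterior algebra of a simple Lie
algebra}, Adv. Math. \textbf{280} (2015), 21--46; arXiv:1311.4338.

\bibitem[DT]{DT} S.~Di~Trani,
\emph{On Reeder's conjecture for type $B$ and $C$ Lie algebras},
arXiv:2003.06836.

\bibitem[I1]{I1} B.~Ion,
\emph{The Cherednik kernel and generalized exponents},
Int. Math. Res. Not. (2004); arXiv:math/0311258.

\bibitem[I2]{I2} B.~Ion,
\emph{Generalized exponents of small representations. I},
Represent. Theory \textbf{13} (2009); arXiv:0904.2483.

\bibitem[J]{J} A.~Joseph,
\emph{Sur l'annulateur d'un module de Verma},
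in: Representation theories and algebraic geometry (Montreal, 1997),
Kluwer, Dordrecht, 1998, 237--300.

\bibitem[Ka]{Ka} K.~W.~J.~Kadell,
\emph{A proof of the $q$-Macdonald--Morris conjecture for $BC_n$},
Mem. Amer. Math. Soc. \textbf{108} (1994), no.~516.

\bibitem[Ko]{Ko} B.~Kostant,
\emph{The principal three-dimensional subgroup and the Betti numbers of a
complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[M1]{M1} I.~G.~Macdonald,
\emph{Some conjectures for root systems},
SIAM J. Math. Anal. \textbf{13} (1982), 988--1007.

\bibitem[M2]{M2} I.~G.~Macdonald,
\emph{Affine Hecke algebras and orthogonal polynomials},
Cambridge Univ. Press, 2003.

\bibitem[P]{P} D.~I.~Panyushev,
\emph{The exterior algebra and ``Spin'' of an orthogonal $\g$-module},
Transform. Groups \textbf{6} (2001); arXiv:math/0001161.

\bibitem[R]{R} M.~Reeder,
\emph{On the cohomology of compact Lie groups},
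Enseign. Math. \textbf{41} (1995), 181--200.

\bibitem[S]{S} J.~R.~Stembridge,
\emph{Graded multiplicities in the Macdonald kernel. I},
Int. Math. Res. Pap. (2005), no.~4, 183--236.

\bibitem[Z]{Z} D.~Zeilberger,
\emph{A unified approach to Macdonald's root-system conjectures},
SIAM J. Math. Anal. \textbf{19} (1988), 987--1013.

\end{thebibliography}

\end{document}
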